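# Interlacing triangular arrays with arbitrary top row, and the rank-four coloring conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaetz and Gao showed that interlacing triangular arrays with certain special top rows compute Schubert structure constants, and that arrays of rank 3 are in bijection with graph colorings. We give a geometric interpretation for every rank and every top row. Up to sign, the arrays count the Euler characteristic of a hyperplane section of an open Richardson variety, and an explicit statistic refines the count to $\chi_y$-genera. We deduce an extension of their cohomological rules to a larger class of flag varieties and Schubert conditions. We also prove their rank-4 coloring conjecture by a bijection.

## 1. Introduction

Fix $m\ge2$. Let $W_k$ be the set of words containing each letter of $[m]=\{1,\dots,m\}$ exactly $k$ times. We cut $\lambda\in W_k$ into $m$ blocks $\lambda^{(1)},\dots,\lambda^{(m)}$ of length $k$, and write $\operatorname{inv}\lambda$ for its number of inversions.

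Given an *upper* word in $W_k$ and a *lower* word in $W_{k-1}$, merge them by placing the letters of the $i$-th lower block in the $k-1$ gaps of the $i$-th upper block. Read the merged word from left to right, starting with $S=[m]$. Remove each upper letter from $S$, and insert each lower letter into $S$. The words *interlace* if every removed letter is present in $S$ and every inserted letter is absent from it.

An *interlacing triangular array* [ABW] of rank $m$ and height $n$ is a sequence $T=(T_1,\dots,T_n)$, with $T_k\in W_k$, in which consecutive rows interlace. Let $\mathcal T_{m,n}$ be the set of arrays, and $\mathcal T_{m,n}(\lambda)$ the set of those with top row $T_n=\lambda$. Define
$$\operatorname{st}(T)=\sum\#\{c\in S:c<b\},$$
where the sum is over all insertions of a letter $b$ into the current set $S$, for all pairs of consecutive rows. Related $q$-statistics are studied in [ABW, BP].

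### Previous results

Gaetz and Gao [GG] proved the following.

* Arrays of rank 3 are in bijection with puzzles and with proper 4-colorings of a triangular grid with one vertex color fixed (Theorem 1.2). For rank 4 they conjectured a coloring formula and checked it for $n\le7$ (Conjecture 4.5).
* For top rows whose $i$-th block uses only the letters $m-i,m,m-i+1$, pattern-avoiding arrays compute intersection numbers of classes pulled back from two-step flag varieties (Theorem 1.7).
* In the subcase corresponding to a single Grassmannian, $|\mathcal T_{m,n}(\lambda)|$ is, up to sign, a structure constant for Segre–Schwartz–MacPherson (SSM) classes (Theorem 1.8). Pattern-avoiding arrays give K-theoretic structure constants (Theorems 1.5 and 1.6).

Their geometric proofs reduce to known puzzle rules, such as those of Knutson and Zinn-Justin [KZ2]. The block contents they cover form an $(m-1)$-parameter family, while general top rows have $(m-1)^2$ such parameters. More recently, Blitvić and Petrov [BP] enumerated the arrays of height 2 in every rank. I know of no earlier geometric interpretation for general top rows, and no earlier proof of the rank-4 conjecture.

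### New results

Let $X$ be the variety of flags $F_1\subset\dots\subset F_m=\mathbb C^{mn}$ with $\dim F_c=cn$. A word $\lambda\in W_n$ gives the flag $p_\lambda$ in which $F_c$ is spanned by the coordinate vectors in the positions $a$ with $\lambda_a\le c$. Let $B$ be the upper triangular group. The Schubert cell $\Omega_\lambda=Bp_\lambda$ has dimension $\operatorname{inv}\lambda$.

Put $\lambda_0=1^n2^n\cdots m^n$ and $o=p_{\lambda_0}$. Let $U$ be the group of block lower unitriangular matrices with $n\times n$ blocks, identified with the open set $Uo\subset X$. Define
$$Y_\lambda=\Omega_\lambda\cap U,\qquad \psi(u)=\sum_{j=1}^{m-1}\operatorname{tr}(g_j\,u_{j+1,j}),$$
where $g_1,\dots,g_{m-1}$ are general $n\times n$ matrices.

Let $\chi_q$ be the additive (compactly supported) $\chi_y$-genus at $y=-q$. Thus $\chi_q(\mathbb C)=q$, and $\chi_1=\chi$ is the Euler characteristic. For a function $f$ on a variety $Y$, put
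$$\chi_q(Y,f)=\chi_q(f^{-1}(0))-\chi_q(f^{-1}(1)).$$

**Theorem A.** *For all $m,n$ and every $\lambda\in W_n$,*
$$\chi_q(Y_\lambda,\psi)=(-1)^{\operatorname{inv}\lambda}\sum_{T\in\mathcal T_{m,n}(\lambda)}q^{\operatorname{st}(T)}.$$
*In particular, for $\lambda\ne\lambda_0$,*
$$|\mathcal T_{m,n}(\lambda)|=(-1)^{\operatorname{inv}\lambda-1}\chi\big(Y_\lambda\cap\{\psi=1\}\big).$$

For example, if $m=n=2$ and $\lambda=2211$, then $Y_\lambda=GL_2$ and $\chi_q(Y_\lambda,\psi)=(q^3-q^2)-(q^3-q^2-q)=q$. There is one array, and it has $\operatorname{st}=1$.

In Section 4 we deduce **Theorem B**, a formula for Euler characteristics of intersections of general Schubert cells. It covers the structure constants of [GG, Theorems 1.7 and 1.8]. It also allows Schubert conditions with arbitrarily many descents, and intersections of any dimension. We do not treat the two K-theoretic rules of [GG].

Finally, Section 5 proves [GG, Conjecture 4.5].

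**Theorem C.** *There is an explicit bijection between $\mathcal T_{4,n}$ and the labelings of the edges of the $n\times n$ square grid by $[4]$ in which every face has four distinct labels.*

## 2. From hyperplane sections to local classes

We use the equivariant motivic Chern class $mC$ with $y=-q$ [FRW, §2; AMSS2]. To an equivariant map $Y\to X$ it assigns a class $mC(Y)$ in the equivariant K-theory of $X$, with $q$ adjoined. It is additive in $Y$, and it commutes with proper pushforward and with restriction to invariant open sets. For smooth $M$,
$$mC(\mathrm{id}_M)=\Lambda_{-q}T^*M:=\sum_p(-q)^p[\Omega_M^p].$$

For the diagonal torus, with coordinates $x=(x_1,\dots,x_{mn})$, put
$$h_\mu(Y)=\frac{mC(Y)|_{p_\mu}}{\Lambda_{-1}T^*_{p_\mu}X}.$$
If $M$ is smooth and projective with finitely many fixed points, the localization theorem gives
$$h_\mu(M)=\sum_{p\text{ fixed},\ p\mapsto p_\mu}\frac{\Lambda_{-q}T_p^*M}{\Lambda_{-1}T_p^*M}.\tag{1}$$

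Inclusion–exclusion over the boundary divisors of a Bott–Samelson resolution gives an identity of varieties over $X$,
$$[\Omega_\lambda]=\sum_\alpha\pm[M_\alpha].\tag{2}$$
Here the $M_\alpha$ are smooth projective $B$-varieties with finitely many torus-fixed points, and the maps $M_\alpha\to X$ are $B$-equivariant.

Let $z\in\mathbb C^*$ act by $z^i$ on the $i$-th block of $\mathbb C^{mn}$. It multiplies $u_{ij}$ by $z^{i-j}$. So it acts linearly on $U$ with positive weights, and $\psi(z\cdot u)=z\psi(u)$. For an invariant locally closed $Y\subset U$, let $h(Y;z)$ denote the local class at $o$ for this one-parameter group. Weber's limit theorem ([We, Theorem 10]; see [FRW, §4] for the K-theoretic form) says that
$$\lim_{z\to0}h(Y;z)=\chi_q(Y),\qquad \lim_{z\to\infty}h(Y;z)=\chi_q(Y\cap\{o\}).\tag{3}$$

**Lemma 1.** *For general $g_1,\dots,g_{m-1}$ and every $\mu\ne\lambda_0$, the restriction of $\psi$ to $Y_\mu$ has no critical points.*

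*Proof.* The trace form identifies $T_o^*X$ with $\mathfrak u=\bigoplus_{k\ge1}\mathfrak g_k$, where $\mathfrak g_k$ is the $k$-th block superdiagonal. Under this identification $d\psi_o=g:=(g_j)\in\mathfrak g_1$.

The set $B\cdot\mathfrak g_1$ is dense in $\mathfrak u$. Indeed, when all $g_j=1$, the bracket with $g$ is the map $\mathfrak g_k\to\mathfrak g_{k+1}$ given by $(y_i)\mapsto(y_i-y_{i+1})$, which is surjective. So the action map $B\times\mathfrak g_1\to\mathfrak u$ has surjective differential at that point.

Let $N_\mu$ be the closure of the conormal bundle of $\Omega_\mu$. It is irreducible of dimension $\dim X$. For $\mu\ne\lambda_0$, the intersection $N_\mu\cap T_o^*X$ is therefore a proper closed $B$-stable subset of $\mathfrak u$. By density, a general $g\in\mathfrak g_1$ avoids all these subsets.

If $u$ were a critical point on $Y_\mu$, homogeneity would give $d\psi_{z\cdot u}\in N_\mu$ for all $z$. Letting $z\to0$ gives $g\in N_\mu$, a contradiction. ∎

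**Proposition 2.** *We have $\chi_q(Y_\lambda,\psi)=h(Y_\lambda;z)|_{z=q}$.*

*Proof.* For $\lambda=\lambda_0$ both sides are $1$. Otherwise put $Y=Y_\lambda$ and $Y^t=Y\cap\psi^{-1}(t)$. Note that $o\notin Y$.

Let $M$ be the part of some $M_\alpha$ lying over $U\setminus\{o\}$. Each $B$-orbit in $M_\alpha$ maps submersively onto a Schubert cell. By Lemma 1, $\psi$ therefore pulls back to a submersion on $M$. Its zero set $M^0$ is a smooth divisor, and
$$[\mathcal O_{M^0}]=1-z^{-1},\qquad \Lambda_{-q}T^*M|_{M^0}=(1-qz^{-1})\,\Lambda_{-q}T^*M^0.$$
Push these identities forward and sum using (2). We find that $(z-q)\,mC(Y^0)-(z-1)\,mC(Y)$ restricts to zero on $U\setminus\{o\}$. By the localization exact sequence, this class on $U$ equals $c(z)[\mathcal O_o]$ for some $c\in\mathbb Z[q][z^{\pm1}]$. Hence
$$(z-q)\,h(Y^0;z)-(z-1)\,h(Y;z)=c(z).\tag{4}$$

By (3), $c(z)$ has a finite limit as $z\to0$, and $c(z)/z\to0$ as $z\to\infty$. So the Laurent polynomial $c$ is constant in $z$. Since $Y\setminus Y^0\cong\mathbb C^*\times Y^1$, the limit at $0$ gives
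$$c=\chi_q(Y)-q\chi_q(Y^0)=(q-1)\big(\chi_q(Y^1)-\chi_q(Y^0)\big).$$
The denominators in (4) are products of factors $1-z^{-k}$ with $k>0$. We may therefore set $z=q$, and the claim follows. ∎

## 3. Proof of Theorem A

Let $V$ have basis $v_1,\dots,v_m$, and write $v_\lambda=v_{\lambda_1}\otimes v_{\lambda_2}\otimes\cdots$. Put
$$\mathbf h_\mu(x)=\sum_{\lambda\in W_n}h_\mu(\Omega_\lambda)\,v_\lambda.$$
Define an operator on $V\otimes V$ by
$$E(v_b\otimes v_c)=q^{[b<c]}(v_b\otimes v_c-v_c\otimes v_b),$$
where $[b<c]$ is $1$ if $b<c$ and $0$ otherwise. Let $E_a$ be $E$ acting in positions $a,a+1$.

The next lemma is a form of the known left Demazure–Lusztig recursion [MNS]. We prove it to fix conventions.

**Lemma 3.** *Let $s=(a\ \,a+1)$ and $\kappa=\dfrac{x_a-qx_{a+1}}{x_a-x_{a+1}}$. Then*
$$\kappa\,\mathbf h_{s\mu}(sx)=(\kappa-E_a)\,\mathbf h_\mu(x).$$

*Proof.* Let $f_\lambda$ and $f'_\lambda$ be the coefficients of $v_\lambda$ in $\mathbf h_\mu(x)$ and $\mathbf h_{s\mu}(sx)$. If $\lambda_a=\lambda_{a+1}$, the permutation matrix $s$ preserves $\Omega_\lambda$, so $f'_\lambda=f_\lambda$.

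Suppose $\lambda_a<\lambda_{a+1}$. Then $s$ preserves $\Omega_\lambda\cup\Omega_{s\lambda}$, so
$$f'_\lambda+f'_{s\lambda}=f_\lambda+f_{s\lambda}.$$
For $P=B\cup BsB$ we have $[P\times^B\Omega_\lambda]=[\Omega_\lambda]+[\Omega_{s\lambda}]$. Apply (1) to the varieties $P\times^BM_\alpha$. The fixed points $B$ and $sB$ of $P/B$ contribute the factors $1+q-\kappa$ and $\kappa$. Thus
$$f_\lambda+f_{s\lambda}=(1+q-\kappa)f_\lambda+\kappa f'_\lambda.$$
Solving gives
$$\kappa f'_\lambda=\kappa f_\lambda-(qf_\lambda-f_{s\lambda}),\qquad \kappa f'_{s\lambda}=\kappa f_{s\lambda}+(qf_\lambda-f_{s\lambda}),$$
which is the claim. ∎

The class $h_\mu(\Omega_\lambda)$ vanishes unless $p_\mu\in\overline{\Omega_\lambda}$. Since $\Omega_\mu$ is smooth and is closed near $p_\mu$,
$$h_\mu(\Omega_\mu)=D_\mu(x):=\prod_{a<b,\ \mu_a>\mu_b}\frac{x_a-qx_b}{x_a-x_b}.$$
In particular $\mathbf h_\mu/D_\mu=v_\mu$ when $\mu$ is weakly decreasing. If $\mu_a>\mu_{a+1}$, then $D_{s\mu}(sx)=D_\mu(x)/\kappa$, so Lemma 3 gives
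$$(\mathbf h_{s\mu}/D_{s\mu})(sx)=(\kappa-E_a)\,(\mathbf h_\mu/D_\mu)(x).$$
By descending induction on $\operatorname{inv}\mu$, the only denominators in $\mathbf h_\mu/D_\mu$ are products of differences $x_a-x_b$ with $\mu_a\ne\mu_b$. We may therefore define
$$\Phi_\mu=(\mathbf h_\mu/D_\mu)\big|_{x_a=q^{\mu_a}\text{ for all }a}.$$

Put $\kappa_k=\dfrac{q^k-q}{q^k-1}$ and $R_a(k)=\kappa_k-E_a$. We have the following three properties, the last by Proposition 2.

* **(P1)** $\Phi_\mu-v_\mu$ is a combination of the $v_\lambda$ with $\lambda\in W_n$ and $\operatorname{inv}\lambda>\operatorname{inv}\mu$.
* **(P2)** If $\mu_a-\mu_{a+1}=k>0$, then $\Phi_{s\mu}=R_a(k)\Phi_\mu$.
* **(P3)** The coefficient of $v_\lambda$ in $\Phi_{\lambda_0}$ is $\chi_q(Y_\lambda,\psi)$.

Wedge products below are the unnormalized antisymmetrizations of tensor products. For $S\subset[m]$, let $\omega_S$ be the wedge of the $v_c$, $c\in S$, in increasing order. Put $\Phi_\emptyset=1$.

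**Lemma 4.** *For $\nu\in W_{n-1}$ we have $\Phi_{12\cdots m\,\nu}=\omega_{[m]}\otimes\Phi_\nu$.*

*Proof.* By (P2), it suffices to treat weakly decreasing $\nu$. Since $R_a(1)=-E_a$, (P2) shows that $\Phi_{12\cdots m\,\nu}$ lies in the image of $E_a$ for each $a<m$. It is thus antisymmetric in the first $m$ positions, and equals $\omega_{[m]}\otimes w$ for some $w$.

Among the words $12\cdots m\,\nu'$ with $\nu'\in W_{n-1}$, the one with $\nu'=\nu$ has strictly the most inversions. So (P1) gives $w=v_\nu=\Phi_\nu$. ∎

The next identity is an instance of the fusion procedure, which goes back to [KRS]. Write $\rho_S(b)=\#\{c\in S:c<b\}$.

**Lemma 5.** *If $|S|=k$ and $b\in[m]$, then*
$$R_1(1)R_2(2)\cdots R_k(k)\,(\omega_S\otimes v_b)=q^{\rho_S(b)}\,v_b\wedge\omega_S.$$

*Proof.* The case $k=0$ is trivial. For $k>0$, write $\omega_S=\sum_{a\in S}\varepsilon_a\,\omega_{S\setminus a}\otimes v_a$ with signs $\varepsilon_a$. Apply $R_k(k)$, and then the induction hypothesis. The left side becomes
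$$(-1)^{k-1}\sum_{a\in S}\big(\kappa_k-q^{[a<b]}\big)q^{\rho_S(a)}\,\omega_S\otimes v_b\;+\;q^{\rho_S(b)}\sum_{a\in S}\varepsilon_a\,(v_b\wedge\omega_{S\setminus a})\otimes v_a.$$
Now
$$\sum_{a\in S}\kappa_kq^{\rho_S(a)}=\sum_{t=1}^{k-1}q^t,\qquad \sum_{a\in S}q^{[a<b]+\rho_S(a)}=\sum_{t=1}^{k-1}q^t+q^{\rho_S(b)}.$$
So the first term is $(-1)^kq^{\rho_S(b)}\omega_S\otimes v_b$. The total is $q^{\rho_S(b)}$ times the expansion of $v_b\wedge\omega_S$ along its last tensor factor. ∎

*Proof of Theorem A.* By (P3), we must show that
$$\Phi_{1^n\cdots m^n}=\sum_{T\in\mathcal T_{m,n}}(-1)^{\operatorname{inv}T_n}q^{\operatorname{st}(T)}v_{T_n}.\tag{5}$$
We use induction on $n$, the case $n=0$ being trivial.

Start with $\mu=12\cdots m\;1^{n-1}\cdots m^{n-1}$. By Lemma 4 and induction,
$$\Phi_\mu=\sum_{T'\in\mathcal T_{m,n-1}}(-1)^{\operatorname{inv}T'_{n-1}}q^{\operatorname{st}(T')}\,\omega_{[m]}\otimes v_{T'_{n-1}}.$$
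We sort $\mu$ while keeping $\Phi_\mu$ written as a sum of terms $\pm q^d\,v_\alpha\otimes\omega_S\otimes v_\beta$. There are two operations.

* *Removal.* Expand $\omega_S=\sum_{a\in S}(-1)^{\rho_S(a)}v_a\otimes\omega_{S\setminus a}$. This changes neither $\mu$ nor $\Phi_\mu$.
* *Insertion.* Suppose $\omega_S$ occupies the positions of a run $i+1,\dots,m$ in $\mu$, and the next letter of $\mu$ is $i$. Move this $i$ left across the run. By (P2) and Lemma 5, this replaces $\omega_S\otimes v_b$ by $q^{\rho_S(b)}v_b\wedge\omega_S$. The result is zero if $b\in S$, and is $\pm q^{\rho_S(b)}\omega_{S\cup b}$ otherwise.

For $i=1,\dots,m$ in turn, perform $n$ removals alternating with $n-1$ insertions. For $i=m$ the run is empty. At the end, $\mu=\lambda_0$.

This is exactly the reading procedure that defines interlacing. Hence the surviving terms correspond to the extensions of $T'$ to an array $T$ of height $n$, and each term equals $\pm q^{\operatorname{st}(T)}v_{T_n}$.

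It remains to find the sign. Read $S$ as an increasing word. We claim that the sign of each term is always $(-1)^{\operatorname{inv}(\alpha S\beta)-\operatorname{inv}\mu}$. This holds initially. A removal increases $\operatorname{inv}(\alpha S\beta)$ by $\rho_S(a)$ and contributes the sign $(-1)^{\rho_S(a)}$. An insertion decreases $\operatorname{inv}(\alpha S\beta)$ by $|S|-\rho_S(b)$, decreases $\operatorname{inv}\mu$ by $|S|$, and contributes the sign $(-1)^{\rho_S(b)}$. This proves the claim, and hence (5).

Finally, if $\lambda\ne\lambda_0$, then $\mathbb C^*$ acts on $Y_\lambda\cap\psi^{-1}(0)$ without fixed points. So that variety has Euler characteristic zero, which gives the second formula. ∎

## 4. Intersections of Schubert cells

Start with the interval $[1,m]$ and repeatedly split an interval into two, until only singletons remain. Call every interval that occurs a *member*. For each $j\in[m-1]$, exactly one member $\Delta_j$ is split between $j$ and $j+1$. Let $l(j)$ be its left endpoint.

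Choose integers $0\le r_j\le n$ with $r_j\le r_{j'}$ whenever $\Delta_j\supset\Delta_{j'}$. Define
$$\mathcal F=\Big\{(I_j)\in\prod_{j=1}^{m-1}\operatorname{Gr}(r_j,n):\ I_j\subset I_{j'}\text{ whenever }\Delta_j\supset\Delta_{j'}\Big\}.$$
This is a tower of Grassmann bundles. It is a partial flag variety when the $\Delta_j$ form a chain.

For $i\in[m]$, let $[i,c_0]\supsetneq\dots\supsetneq[i,c_k]=\{i\}$ be the members with left endpoint $i$. The indices $j$ with $l(j)=i$ are then $c_1,\dots,c_k$. With $I_0=0$, there is a projection to a partial flag variety,
$$\pi_i:\mathcal F\to X_i,\qquad \pi_i(I)=(I_{i-1}\subset I_{c_1}\subset\dots\subset I_{c_k}\subset\mathbb C^n).$$
Label the successive quotients, starting with $I_{i-1}$, by the ordered alphabet
$$i-1\prec c_0\prec c_1\prec\dots\prec c_k.$$
As in Section 1, the Schubert cells of $X_i$ are indexed by words of length $n$ in this alphabet, each letter occurring as often as the dimension of its quotient. The dimension of a cell is the number of $\prec$-inversions of its word.

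Choose any such words $\lambda^{(1)},\dots,\lambda^{(m)}$. Their concatenation $\lambda$ lies in $W_n$. Indeed, a letter $j<m$ occurs $r_j$ times in block $j+1$ and, by telescoping, $n-r_j$ times in the earlier blocks.

**Theorem B.** *Let $C_i\subset X_i$ be a general translate of the cell indexed by $\lambda^{(i)}$. Put*
$$Z=\bigcap_{i=1}^m\pi_i^{-1}(C_i),\qquad \delta=\dim\mathcal F-\sum_i\operatorname{codim}C_i.$$
*Then $\chi(Z)=(-1)^\delta\,|\mathcal T_{m,n}(\lambda)|$.*

### Special cases

Suppose $\mathcal F$ is a partial flag variety. If $\delta=0$, then $\chi(Z)$ is the intersection number of the Schubert classes, by Kleiman transversality. If some $\pi_i$ is an isomorphism, then $\chi(Z)$ is the coefficient of the SSM class of the cell opposite to $C_i$ in the product of the other pulled-back SSM classes. This follows from the multiplicativity of SSM classes under transverse intersection [Sch] and their duality with CSM classes [AMSS1].

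1. Take $\Delta_j=[j,m]$ and rename each letter $j<m$ as $m-j$. For $\delta=0$ we obtain the intersection numbers of [GG, Theorem 1.7], with no pattern avoidance needed. For $r_1=\dots=r_{m-1}$ we obtain [GG, Theorem 1.8].
2. Take $\Delta_j=[1,j+1]$. Then $\mathcal F$ is an arbitrary partial flag variety and $\pi_1$ is an isomorphism. The arrays give the complete SSM expansion of a product of classes pulled back from the Grassmannians $\operatorname{Gr}(r_j,n)$. The $r_j$ may be different.
3. Take $m=n$ and $0=d_0<d_1<\dots<d_k=n$. Split off the leftmost element at steps $d_1,\dots,d_{k-1}$, and the rightmost element at all other steps. Give the subspace of step $t$ dimension $t$, and take $C_i$ open for $i>k$. Then arrays count every intersection number $\int_{Fl_n}\sigma_{w_1}\cdots\sigma_{w_k}$ of the correct degree in which the descents of $w_i$ lie in $[d_{i-1},d_i]$.

Products as in cases 2 and 3 can also be approached by iterating the separated-descent puzzles of [KZ3]. Here each coefficient is the number of arrays with a single top row.

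### Proof of Theorem B

We use two standard facts: Euler characteristics can be integrated over fibers, and a variety with a torus action has the same Euler characteristic as its fixed locus.

**Step 1: describing $Y_\lambda$.** Conjugate by a general block diagonal matrix. We may then assume that $\psi=\sum_j\operatorname{tr}A_j$, where $A_j=u_{j+1,j}$, and that the flag defining the Schubert cells of $X$ induces general complete flags $G^{(i)}$ on the blocks $\mathbb C^n$. Define $C_i$ using $G^{(i)}$.

A flag $F$ lies in $\Omega_\lambda$ exactly when, for each $i$, the induced flag
$$H_c^{(i)}=(F_c\cap\mathbb C^{in})/(F_c\cap\mathbb C^{(i-1)n})$$
has position $\lambda^{(i)}$ relative to $G^{(i)}$, for the usual order of letters. All letters of $\lambda^{(i)}$ are at least $i-1$. So on $Y_\lambda$ we have $F_c\subset\mathbb C^{(c+1)n}$ for $c<m$, which means that $u$ is block bidiagonal.

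The space $F_c$ is spanned by the first $c$ block columns of $u$. For bidiagonal $u$, with $A_0=A_m=0$, this gives $H_c^{(i)}=0$ for $c<i-1$, and
$$H^{(i)}_{i-1}=\operatorname{im}A_{i-1},\qquad H^{(i)}_c=\operatorname{im}A_{i-1}+\ker(A_c\cdots A_i)\quad(c\ge i).$$

Decompose the representation $A=(A_j)$ of the quiver $1\to\cdots\to m$ into interval summands. For $c\ge i$, the multiplicity of $[i,c]$ is $\dim H_c^{(i)}/H_{c-1}^{(i)}$. Call $A$ *good* if this always equals the number of letters $c$ in $\lambda^{(i)}$. Every point of $Y_\lambda$ is good.

We claim that $A$ is good if and only if, for every $j$,
$$\operatorname{rank}A_j=r_j,\quad\text{and every summand containing }j,j+1\text{ contains }\Delta_j.\tag{6}$$
A good $A$ satisfies (6), because the members containing $j,j+1$ are those containing $\Delta_j$, and their multiplicities add up to $r_j$. Conversely, assume (6). If $\Delta_j$ is the smallest member containing a non-singleton summand, then the summand contains $j,j+1$, so it equals $\Delta_j$. Thus all summands are members, and the ranks determine their multiplicities.

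**Step 2: an incidence variety.** A point $J\in\prod X_i$ has two subspaces for each $j$. Call them $I_j$, in factor $j+1$, and $I'_j$, in factor $l(j)$. The variety $\mathcal F$ is the locus where $I_j=I'_j$ for all $j$. Choosing the factors in order shows that its codimension is $\sum_jr_j(n-r_j)$.

Put $Q_j=A_j\cdots A_{l(j)}$ and
$$\mathcal Z=\Big\{(A,J):\ J\in\prod C_i,\quad \operatorname{im}A_j\subset I_j\text{ and }Q_jI'_j=I_j\text{ for all }j\Big\}.$$

If $(A,J)\in\mathcal Z$, then $A$ is good. Indeed, $\operatorname{im}Q_j=\operatorname{im}A_j=I_j$. So $\operatorname{rank}A_j=r_j$, and a summand containing $j,j+1$ also contains $l(j)$. Suppose the right part of $\Delta_j$ is a non-singleton member $\Delta_{j'}$. Then $Q_{j'}$ is injective on $I'_{j'}\supset\operatorname{im}A_j$, so the summand contains $j',j'+1$. By induction on the size of the member, it contains $\Delta_{j'}$. This proves (6).

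Now fix a good $A$. Then $\operatorname{rank}Q_j=r_j$, and the incidence conditions on the $i$-th factor of $J$ become
$$I_{i-1}=H^{(i)}_{i-1},\qquad I'_j+H_j^{(i)}=\mathbb C^n\quad\text{whenever }l(j)=i.$$
Choose a basis adapted to both $G^{(i)}$ and $H^{(i)}$. The position word $w$ of $H^{(i)}$ assigns a letter to each basis vector. The torus of this basis preserves $C_i$ and the displayed conditions.

Exactly one fixed flag satisfies those conditions. In it, $I'_j$ is spanned by the $r_j$ vectors whose letter is $i-1$ or exceeds $j$. This flag lies in the cell of $X_i$ indexed by $w$.

Consequently the fiber of $\mathcal Z$ over $A$ has Euler characteristic $1$ if $A\in Y_\lambda$, and $0$ otherwise. Therefore
$$\chi(\mathcal Z,\psi)=\chi(Y_\lambda,\psi).\tag{7}$$

**Step 3: eliminating the matrices.** Fix $J$. For $0\le p\le m-1$, let $\mathcal A_p$ consist of the tuples $(A_1,\dots,A_p)$ such that
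$$\operatorname{im}A_j\subset I_j\quad(j\le p),\qquad A_{\min(j,p)}\cdots A_{l(j)}I'_j=I_j\quad(1\le j<m).$$
The product is the identity when $p<l(j)$. Thus $\mathcal A_{m-1}$ is the fiber of $\mathcal Z$ over $J$. The set $\mathcal A_0$ is a point if $J\in\mathcal F$, and is empty otherwise. With $\psi_p=\sum_{j\le p}\operatorname{tr}A_j$, we claim that
$$\chi(\mathcal A_p,\psi_p)=(-1)^{r_p}\chi(\mathcal A_{p-1},\psi_{p-1}).\tag{8}$$

Fix $A_1,\dots,A_{p-1}$ satisfying those conditions of $\mathcal A_p$ that do not involve $A_p$. For $l(j)\le p\le j$, put $L_j=A_{p-1}\cdots A_{l(j)}I'_j$. The possible matrices $A_p$ form the set
$$\mathcal M=\{A_p:\ \operatorname{im}A_p\subset I_p,\ \ A_pL_j=I_j\text{ for these }j\}.$$

The corresponding members $\Delta_j$ all contain $\Delta_p$, so they form a chain. If $\Delta_j\supset\Delta_{j'}$, then $L_j\subset L_{j'}$. When $l(j)=l(j')$ this follows from $I'_j\subset I'_{j'}$. Otherwise it follows from $\operatorname{im}A_{l(j')-1}\subset I_{l(j')-1}\subset I'_{j'}$. So the $L_j$ form a flag with largest space $L_p$, and $\dim L_j\le\dim I_j$.

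If $\mathcal M\neq\emptyset$, these $I_j$ also form a flag. Choose a basis adapted to both flags, and let its torus act on $\mathcal M$ by conjugation. The action preserves the trace, and its fixed points are the diagonal matrices in $\mathcal M$. Such matrices exist exactly when all $L_j=I_j$, that is, when $(A_1,\dots,A_{p-1})\in\mathcal A_{p-1}$. In that case they form $(\mathbb C^*)^{r_p}$.

Inclusion–exclusion over coordinate subspaces gives $\chi((\mathbb C^*)^r,\operatorname{tr})=(-1)^r$. Hence $\chi(\mathcal M,\operatorname{tr})$ is $(-1)^{r_p}$ over $\mathcal A_{p-1}$ and zero elsewhere.

Since $\mathcal M$ is stable under scaling, the function $t\mapsto\chi(\mathcal M\cap\{\operatorname{tr}=t\})$ is a constant plus $\chi(\mathcal M,\operatorname{tr})\,[t=0]$. Subtract its values at $t=-\psi_{p-1}$ and $t=1-\psi_{p-1}$, and integrate over $A_1,\dots,A_{p-1}$. This gives (8).

Iterating (8) and integrating over $J$ yields $\chi(\mathcal Z,\psi)=(-1)^{\sum r_j}\chi(Z)$. By (7) and Theorem A,
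$$\chi(Z)=(-1)^{\operatorname{inv}\lambda+\sum r_j}\,|\mathcal T_{m,n}(\lambda)|.$$

**Step 4: the sign.** We count $\operatorname{inv}\lambda+\sum_i\dim C_i$ modulo 2, as a sum over pairs of positions with different letters. Fix an occurrence of the smaller letter $j$.

* Suppose it lies in block $j+1$. A larger letter in the same block is counted zero or two times. Each larger letter in an earlier block is counted once, and there are $r_j$ of these.
* Suppose it lies in a block $i\le j$. Each larger letter in the blocks $1,\dots,i$ is counted once. These letters correspond to the members containing $[i,j+1]$. Since $[i,j]$ is a member, these are the members containing $\Delta_j$. Again there are $r_j$ such letters.

The first case occurs $r_j$ times and the second $n-r_j$ times. So the total is $\sum_j\big(r_j^2+r_j(n-r_j)\big)$ modulo 2, and
$$\operatorname{inv}\lambda+\sum_jr_j\equiv\sum_i\dim C_i-\sum_jr_j(n-r_j)=\delta\pmod 2.\qquad∎$$

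## 5. Proof of Theorem C

The grid has vertex set $\{0,\dots,n\}^2$. A *height function* $\eta$ is an integer function on the vertices that differs by exactly $1$ across each edge. Call a diagonal of a face *level* if its endpoints have equal heights. Every face has at least one level diagonal.

An *$\eta$-labeling* is a labeling of the edges by $[4]$ that satisfies the following on each face.

* If both diagonals are level, the four sides have distinct labels.
* If only one diagonal is level, it separates the sides into two pairs. These pairs carry the same set of two distinct labels.

For $\eta_0(x,y)=|x-y|$, the $\eta_0$-labelings form the set called $\mathcal D_n$ in [GG]. By [GG, Theorem 4.4], they are in bijection with $\mathcal T_{4,n}$: row $k$ of the array is read clockwise around $[0,k]^2$ from the origin. For $\eta_1(x,y)=(x+y)\bmod2$, the $\eta_1$-labelings are those in Theorem C.

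At interior vertices, the move in the next lemma corresponds to the square move for $SL_4$ webs [GPPSS]. The point here is that it also works at boundary vertices.

**Lemma 6.** *Let $v$ be a local maximum of $\eta$, and obtain $\eta'$ by lowering $\eta(v)$ by $2$. There is a bijection between $\eta$-labelings and $\eta'$-labelings that changes only the edges at $v$.*

*Proof.* For a face $f$ containing $v$, let $K_f$ be the set of labels on its two sides at $v$. Let $K'_f$ be the set of labels on its other two sides.

The diagonal of $f$ avoiding $v$ is level for both height functions. The diagonal through $v$ is level for exactly one of them. So both functions require $|K_f|=|K'_f|=2$. One of them requires $K_f=K'_f$, and the other requires $K_f=[4]\setminus K'_f$.

It therefore suffices to find an involution, on the labelings of the edges at $v$ with all $|K_f|=2$, that replaces every $K_f$ by its complement.

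Let $L_{\rm h}$ and $L_{\rm v}$ be the sets of labels on the horizontal and the vertical edges at $v$. Each has one or two elements. Every horizontal edge at $v$ shares a face with every vertical edge at $v$. So the condition that all $|K_f|=2$ says exactly that $L_{\rm h}\cap L_{\rm v}=\emptyset$.

Partition $[4]$ into two pairs, one containing $L_{\rm h}$ and the other containing $L_{\rm v}$. This partition is unique unless $L_{\rm h}=\{a\}$ and $L_{\rm v}=\{b\}$. In that case choose the pairs $\{a,c\}$ and $\{b,d\}$ for which $abcd$ is an even permutation.

On the edges at $v$, interchange the two labels within each pair. Every $K_f$ contains one label from each pair, so it is replaced by its complement. The new labeling determines the same partition; in the exceptional case this holds because $cdab$ is also even. Hence the map is an involution. ∎

Now start from $\eta_0$. While the maximum height is at least $2$, lower the lexicographically first vertex of maximum height by $2$. All heights remain nonnegative and congruent to $x+y$ modulo 2, and their sum decreases. So the process ends, and it ends at $\eta_1$. Composing the bijections of Lemma 6 proves Theorem C. ∎
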